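\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The infimum of the tube-volume criterion\\ in multivariate polynomial regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tube-volume (TV) criterion of Kuriki and Wynn is the leading coefficient in the error probability of a simultaneous confidence band.
We study the minimization problem that they left open for polynomial regression of degree $d$ in $p\ge2$ variables.
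At the D-optimal design the normalized criterion is $\{d(d+p+1)/(p+2)\}^{p/2}$.
We prove that for $p\ge3$ and $d\ge18$ its infimum over all designs is exactly $0$ for even $d$ and $1$ for odd $d$, and that no TV-optimal design exists.
For $p=2$ the infimum is strictly larger than these values but at most $\sqrt{d(3d-2)}$, so the D-optimal design is not TV-optimal when $d\ge4$.
The designs are built from algebraic curves with many isolated real points.
We also determine the square of the smallest exact threshold up to a bounded error.
At any fixed confidence level and in any dimension, including Fourier regression, the D-optimal design fails to minimize the threshold when $d$ is large.
\end{abstract}

\section{Introduction}

Let responses be observed at points $x_i\in\R^p$ according to
\[
 y_i=b^\top f(x_i)+\eps_i,\qquad \eps_i\sim N\bigl(0,\sigma^2(x_i)\bigr)\ \ \mbox{independently},
\]
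where $f(x)$ lists the $N=\binom{p+d}{d}$ monomials of degree at most $d$, and the variance function is $\sigma^2(x)=(1+\|x\|^2)^d$.
For $p=1$ this model is equivalent to Fourier regression.
If $\widehat b$ is the weighted least squares estimator and $\Sigma$ is its covariance matrix, the usual simultaneous confidence band is
\[
 \widehat b^\top f(x)\pm c_\alpha\sqrt{f(x)^\top\Sigma f(x)},
\]
with $c_\alpha$ chosen to give coverage $1-\alpha$ over all $x$.
Both factors of the width depend on the design.
The maximum of the second factor, divided by $\sigma(x)$, is minimized by the D-optimal design \citep{KW60}; see \citet{DC19} for the computation of multivariate designs.

\citet{KW19} proposed to minimize the first factor.
For small $\alpha$, the threshold $c_\alpha$ is governed by the volume of the trajectory of the normalized basis vector \citep{Naiman86,Sun93}, and they took this volume as their criterion.
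For $p=1$ and $d=2$ they proved that its minimizers form the M\"obius orbit of the D-optimal design, so that one design is best for both factors, and they conjectured the same for every degree.
For $p\ge2$ they observed that the criterion is invariant under projective transformations, and left its minimization open.

We show that the multivariate problem has a quite different answer.
Normalize the volume to be one for $d=1$, and let $V^*(p,d)$ be its infimum over all designs.
The D-optimal design has volume of order $d^p$, whereas
\[
 V^*(p,d)=\begin{cases}0&(d\mbox{ even}),\\ 1&(d\mbox{ odd})\end{cases}
 \qquad\mbox{for all }p\ge3,\ d\ge18.
\]
Three is the smallest dimension in which this collapse occurs.
For $p=2$ it is prevented by Harnack's bound on the number of ovals of a plane curve, although $V^*(2,d)$ still grows at most linearly in $d$.

The normalized volume is also the expected number of real solutions of $p$ independent random equations, each having standard normal coefficients in a basis orthonormal for the design \citep{EK95}.
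In one variable, under weak assumptions on a fixed measure, this number is asymptotically $d/\sqrt3$ \citep{LPX16}.
Our result says that in three variables, for a suitable measure depending on $d$, it can be arbitrarily close to the minimum allowed by parity.

The construction uses real algebraic geometry.
We put nearly all the design mass on isolated real points of a complex curve, which random hypersurfaces miss.
The starting point is a rational plane curve all of whose nodes are isolated real points; such curves are studied by \citet{KO06}.
Combining a plane curve with an oscillating polynomial in one more variable is a device of \citet{Chmutov92}, used for isolated real points by \citet{BL08}.
Here it is not enough to have many isolated points: they must also determine the equations of the curve.

Section \ref{sec:criterion} formulates the problem and states the main theorem.
Sections \ref{sec:two} and \ref{sec:three} prove it for $p=2$ and $p\ge3$, respectively.
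Section \ref{sec:exact} treats the exact threshold at a fixed level, and Section \ref{sec:summary} lists what remains open.
Two proofs are deferred to the Appendix.

\section{Tube-volume criterion in several variables}
\label{sec:criterion}

\subsection{The criterion as a number of real zeros}

Let $\cP_d=\cP_d(\R^p)$ be the space of real polynomials of degree at most $d$.
We also regard its elements as forms of degree $d$, with homogenizing variable $w$, and take their zeros in $\RP^p$.

Neither the volume nor $c_\alpha$ changes when $\Sigma$ is multiplied by a constant, and $\sigma^2$ can be absorbed into the design weights.
Hence a \emph{design} will be any finite measure $\rho$ on $\R^p$ with $\cP_d\subset L^2(\rho)$.
By Carath\'eodory's theorem, it has the same information matrix as a finitely supported one.
Its \emph{null space} is $\{F\in\cP_d \mid \int F^2\dd\rho=0\}$, and it is \emph{nonsingular} if this space is zero.

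For a nonsingular design, take an orthonormal basis $F_1,\ldots,F_N$ of $\cP_d$ in $L^2(\rho)$, and put
\[
 P_\rho=\sum_{j=1}^N\xi_jF_j,\qquad
 \psi_\rho=\frac{(F_1,\ldots,F_N)^\top}{(F_1^2+\cdots+F_N^2)^{1/2}}.
\]
Throughout, $\xi_1,\xi_2,\ldots$ are independent standard normal variables.
The polynomial $P_\rho$ is distributed as $(\widehat b-b)^\top f$, so $c_\alpha(\rho)^2$ is the upper $\alpha$ quantile of
\[
 \Lambda_\rho=\sup_x \frac{P_\rho(x)^2}{\Var\, P_\rho(x)}=\sup_x\,(\xi^\top\psi_\rho(x))^2 .
\]
The trajectory is $\gamma_\rho=\{\pm\psi_\rho(x)\}\subset\S^{N-1}$, and the normalized TV criterion is
\[
 V(\rho)=\frac{\Vol_p(\gamma_\rho)}{\Vol_p(\S^p)}.
\]
The tube formula gives $\Pr(\Lambda_\rho>c^2)\sim V(\rho)\Pr(\chi^2_{p+1}>c^2)$ as $c\to\infty$.
Thus, of two designs, the one with the smaller $V$ has the smaller threshold for all small $\alpha$.
We write $V^*=V^*(p,d)$ for the infimum of $V$ over nonsingular designs.

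The following is Crofton's formula; see \citet[Section 7]{EK95}.

\begin{prop}
\label{prop:crofton}
$V(\rho)$ is the expected number of common zeros in $\RP^p$ of $p$ independent copies of $P_\rho$.
\end{prop}

Let $\bar d=0$ for even $d$ and $\bar d=1$ for odd $d$.
Almost every system has $d^p$ distinct complex solutions, and the non-real ones come in pairs.
Moreover, an open set of systems has $d^p$ real solutions.
Therefore
\begin{equation}
\label{parity}
 V(\rho)>\bar d\qquad(d\ge2).
\end{equation}

The \emph{uniform design} $\dd\rho_0=(1+\|x\|^2)^{-d-(p+1)/2}\dd x$ corresponds to the rotation-invariant measure on $\RP^p$, and is D-optimal by the equivalence theorem.
Its correlation function at angular distance $\theta$ is the normalized Gegenbauer polynomial
\begin{equation}
\label{gegenb}
 r(\theta)=C_d^{(\mu)}(\cos\theta)/C_d^{(\mu)}(1),\qquad \mu=(p+1)/2.
\end{equation}
Since $-r''(0)=d(d+p+1)/(p+2)$,
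\begin{equation}
\label{V0}
 V(\rho_0)=\Bigl\{\frac{d(d+p+1)}{p+2}\Bigr\}^{p/2}.
\end{equation}

Our main result is as follows.

\begin{thm}
\label{thm:main}
(i) If $p=2$ and $d\ge2$, then
\[
 \bar d<V^*\le\sqrt{d(3d-2)}.
\]
In particular, the D-optimal design is not TV-optimal for $d\ge4$.

(ii) If $p\ge3$ and $d\ge18$, then $V^*=\bar d$. In particular, no TV-optimal design exists.
\end{thm}

The two consequences follow from (\ref{V0}) and (\ref{parity}).
For example, when $d=18$, the D-optimal values are $94.5$ for $p=2$ and about $705$ for $p=3$, while $V^*(2,18)<30.6$ and $V^*(3,18)=0$.

\subsection{Nearly singular designs}

Let $\rho$ have a null space $U$ of dimension $k\ge1$.
We define $P_\rho$ from an orthonormal basis of a complement of $U$.
On the common zero set of $U$, its law does not depend on the complement, and its variance is nowhere zero.

Choose points $a_1,\ldots,a_k\in\R^p$ and a basis $Q_1,\ldots,Q_k$ of $U$ with $Q_i(a_j)=\delta_{ij}$.
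The design $\rho_\eps=\rho+\eps^2\sum_j\delta_{a_j}$ is nonsingular.
The polynomials vanishing at all $a_j$ form the orthogonal complement of $U$ in $L^2(\rho_\eps)$.
With this complement,
\begin{equation}
\label{split}
 P_{\rho_\eps}=\eps^{-1}\sum_{i=1}^k\xi_iQ_i+P_\rho,
\end{equation}
and the two terms are independent.

\begin{lem}
\label{lem:limit}
Let $k<p$, and let $C\subset\RP^p$ be the set of real common zeros of $Q_1,\ldots,Q_k$.
Suppose that the points of $C$ at which their differentials are dependent form a set of dimension less than $p-k$.
Then, for independent copies $P_{k+1},\ldots,P_p$ of $P_\rho$,
\[
 V^*\le\E\,\#\{x\in C\mid P_{k+1}(x)=\cdots=P_p(x)=0\}.
\]
\end{lem}

\begin{proof}
Write $p$ independent copies of (\ref{split}) as a column $\eps^{-1}\Xi Q+\mathbf P$, where $\Xi$ is a $p\times k$ Gaussian matrix.
Multiply by an orthogonal matrix, depending only on $\Xi$, that annihilates the last $p-k$ rows of $\Xi$.
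This preserves the law of $\mathbf P$.
After inverting the remaining $k\times k$ block, the system takes the form
\[
 Q_i+\eps P_i'=0\quad(i\le k),\qquad P_j=0\quad(j>k),
\]
where $P_i'$ does not depend on $\eps$.

By Sard's theorem, almost surely the $P_j$ have no common zero on the exceptional subset of $C$ and meet the rest of $C$ transversally.
All real solutions for $\eps=0$ are then nondegenerate.
By compactness and the implicit function theorem, their number is the same for all small $\eps$.
The number of solutions is almost surely at most $d^p$, so bounded convergence and Proposition \ref{prop:crofton} show that $V(\rho_\eps)$ tends to the stated expectation.
\end{proof}

The lemma already rules out the D-optimal design for the second-order response surface model in high dimensions.

\begin{prop}
For $d=2$ and $p\ge6$, $V^*\le2^{(p+1)/2}<V(\rho_0)$.
\end{prop}

\begin{proof}
Let $\rho$ be uniform on the unit sphere of $\R^p$, so that $U$ is spanned by $\|x\|^2-1$.
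The spherical harmonics of degrees $0,1,2$ have eigenvalues $0$, $p-1$, $2p$ and multiplicities $1$, $p$, $(p+2)(p-1)/2$.
Their mean eigenvalue is $2(p-1)$, so the metric induced by $P_\rho$ is twice the round metric.
The expectation in Lemma \ref{lem:limit} is therefore $2\cdot2^{(p-1)/2}$.
This is less than (\ref{V0}) exactly when $\{(p+3)/(p+2)\}^p>2$, that is, when $p\ge6$.
\end{proof}

\section{Two explanatory variables}
\label{sec:two}

\subsection{A curve with isolated real points}

Let $d\ge2$. In coordinates $(x,y)$, and $(w:x:y)$ at infinity, define
\[
 \nu(t)=\bigl(t^d,(1+t)^d\bigr),\qquad \nu(\infty)=(0:1:1),\qquad \Gamma=\nu(\R\cup\{\infty\}).
\]
Let $\mathcal T$ consist of the points $\tau$ of the upper half-plane with
\[
 \arg\tau=j\pi/d,\qquad \arg(1+\tau)=k\pi/d,\qquad 0<k<j<d,
\]
where $j,k$ are integers. There are $g=(d-1)(d-2)/2$ of them. Put
\[
 Z=\nu(\mathcal T)\subset\R^2,\qquad \Delta(t)=\prod_{\tau\in\mathcal T}(t-\tau)(t-\bar\tau).
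\]
Note that $\Delta>0$ on $\R$.
Let $W_e$ be the space of real polynomials in $t$ of degree at most $de$ that take real values on $\mathcal T$.

\begin{lem}
\label{lem:curve}
(i) There is $Q\in\cP_d(\R^2)$ whose real zero set is the disjoint union of $\Gamma$ and the $g$-point set $Z$.
The map $\nu$ embeds $\R\cup\{\infty\}$, and $\dd Q\ne0$ on $\Gamma$.

(ii) The map $F\mapsto F\circ\nu$ from $\cP_e(\R^2)$ to $W_e$ is injective for $e<d$, and has kernel $\R Q$ for $e=d$.
It is onto for $e=d-2,d-1,d$.

(iii) For $e\le d$, a polynomial $F\in\cP_e(\R^2)$ vanishes on $Z$ if and only if $F\circ\nu=\Delta q$ with $\deg q\le(e-d+3)d-2$.
For $e\le d-3$ this forces $F=0$.
\end{lem}

\begin{proof}
(i) The map $\nu$ is an immersion of the complex projective line, and only $t=\infty$ is mapped to infinity.
If $\nu(t)=\nu(t')$ with $t\ne t'$, then $|t|=|t'|$ and $|1+t|=|1+t'|$.
Hence $t'=\bar t$, and $t^d$ and $(1+t)^d$ are real.
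So the only fibers with more than one point are the pairs $\{\tau,\bar\tau\}$, $\tau\in\mathcal T$.
The image is therefore an irreducible real curve $Q=0$ of degree $d$, smooth outside $Z$.
The fiber over a real point is invariant under conjugation, so the real points are those of $\Gamma$ and $Z$.

(ii) The kernel consists of the multiples of $Q$.
For $e\ge d-2$ we have $2g\le de+1$, so interpolation gives $\dim W_e=de+1-g$.
This equals $\binom{e+2}{2}$ for $e=d-2,d-1$, and $\binom{d+2}{2}-1$ for $e=d$.

(iii) $F$ vanishes on $Z$ exactly when $\Delta$ divides $F\circ\nu$, and $de-2g=(e-d+3)d-2$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(i)]
Let $\rho_\Gamma$ be the image under $\nu$ of the measure $\Delta(t)^{-2}(1+t^2)^{1-3d}\dd t$.
Since $4g+6d-2=2d^2+2$, it is a design.
For $L>0$ put $\rho=\rho_\Gamma+L\sum_{\zeta\in Z}\delta_\zeta$.
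Its null space is $\R Q$.
Almost surely $P_\rho$ does not vanish on $Z$, so by Lemma \ref{lem:limit}, $V^*$ is at most the expected number of real zeros of $P_\rho\circ\nu$.

As $L\to\infty$, the law of $P_\rho\circ\nu$ converges to the standard Gaussian law on the subspace of $W_d$ vanishing on $\mathcal T$.
This subspace consists of the polynomials $\Delta q$ with $\deg q\le3d-2$, and the squared norm of $\Delta q$ is $\int q^2(1+t^2)^{1-3d}\dd t$.
Thus $q$ is the random polynomial of the univariate uniform design of degree $3d-2$.
Almost surely $\Delta q$ has degree $d^2$ and simple real zeros, so the expected number of real zeros converges.
By (\ref{V0}) with $p=1$, the limit is $\sqrt{(3d-2)3d/3}$.
\end{proof}

\subsection{The lower bound}

We use the theorem of \citet{Harnack76}: a nonsingular real plane curve of degree $d$ has at most $g+1$ components.
All of them are ovals, except for exactly one one-sided component when $d$ is odd.
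We also need the following lemma, proved in Appendix \ref{app:path}.

\begin{lem}
\label{lem:path}
Let $k:[0,1]\to\S^{N-1}$ be a Lipschitz path that spans $\R^N$.
Then there are $b\in\R^N$ and $t_1,\ldots,t_{N-1}\in(0,1)$ such that the vectors $k(t_i)$ are linearly independent and $b^\top k(t)$ changes sign at each $t_i$.
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(i)]
Take designs $\rho_n$ with $V(\rho_n)\to V^*$, and regard $\psi_n=\psi_{\rho_n}$ as a map from $\S^2$ to $\S^{N-1}$.
By orthonormality of the $F_j$, there is a probability measure under which $\E\,\psi_n\psi_n^\top=I_N/N$.
For $N$ independent points drawn from it, the mean of $\det(\psi_n(x_1),\ldots,\psi_n(x_N))^2$ is $N!/N^N$.
Choose points attaining at least this value, and join them by great-circle arcs of length at most $\pi$.
By Crofton's formula, the image of each arc has length at most $\pi d$.
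After reparameterization, a subsequence of the image paths converges uniformly to a Lipschitz path $k$ that spans $\R^N$.

Apply Lemma \ref{lem:path}. Sign changes are stable, so there is a neighborhood $\mathcal O$ of $b$ with the following property.
For all large $n$ and all $b'\in\mathcal O$, the curve $b'^\top\psi_n=0$ contains points $y_1,\ldots,y_{N-1}$ whose images $\psi_n(y_i)$ are close to the $k(t_i)$.
In particular, the Gram determinant of these images is bounded away from zero.

For almost every $b'$ the curve is nonsingular.
Since $N-1=g+3d-1>g+2$, either two of the $y_i$ lie on one oval, or three lie on the one-sided component.
Lift this component to $\S^2$, and consider a second, independent random polynomial.
In the first case, opposite signs at the two points force two zeros on the oval.
In the second case, alternating signs at the three points, taken in order along a path from the first point to its antipode, force three zeros.
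By the bound on the Gram determinant, each sign pattern has probability at least some $c>0$ not depending on $n$ or $b'$.
On this event the system has at least $\bar d+2$ real solutions.
Hence $V^*\ge\bar d+2c\Pr(\xi\in\mathcal O)>\bar d$.
\end{proof}

\section{Three or more explanatory variables}
\label{sec:three}

Throughout this section $d\ge18$, and $e=d-\bar d$, so that $e$ is even and $e\ge18$.
We first work in $\R^3$ with coordinates $(x,y,z)$, and put $Q_1=Q(x,y)$.
The real zero set of $Q_1$ in $\RP^3$ consists of the $g$ \emph{isolated lines} $\{\zeta\}\times\R$, $\zeta\in Z$, and the compact cone $\cC$ over $\Gamma$ with vertex $w=x=y=0$.
The affine part of $\cC$ has coordinates $(t,z)\in\R^2$, corresponding to the point $(\nu(t),z)$.

Define
\[
 \cA=\bigl\{q_0(t)+zq_1(t)+z^2q_2(t)\mid \deg q_j\le(3-j)d-2\bigr\},\qquad \dim\cA=6d-3.
\]
Expanding in powers of $z$ and applying Lemma \ref{lem:curve}, we see that the relation
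\begin{equation}
\label{adjoint}
 F(\nu(t),z)=\Delta(t)A(t,z)
\end{equation}
identifies $\cA$ with the space of $F\in\cP_d(\R^3)$ vanishing on the isolated lines, modulo $Q_1$.
Thus the isolated lines account for all but $6d-3$ dimensions of $\cP_d/\R Q_1$.
We shall obtain the others from points at which a second surface touches $\cC$.

\subsection{A surface touching the cone}

\begin{lem}
\label{lem:touch}
There are distinct real numbers $t_1,\ldots,t_{d-1}$ and disjoint open discs $D_{ij}$ in $\{z>0\}$, centered at $(t_i,j)$, $1\le i\le d-1$, $1\le j\le7$, with the following property.
For any set $Y$ consisting of one point from each disc, there is $G\in\cP_e(\R^3)$ such that
\begin{itemize}
\item[(a)] the coefficient of $z^e$ in $G$ is positive, and $G$ has $e$ distinct positive roots $z$ on each isolated line;
\item[(b)] $G\ge0$ on $\cC$, and its zero set in $\cC$ is $Y$.
\end{itemize}
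\end{lem}

\begin{proof}
An $m$-dimensional space of polynomials in $t$ interpolates arbitrary values at $m$ generic points.
It also interpolates arbitrary values and first derivatives at $\lfloor m/2\rfloor$ generic points: add the points one at a time, using the fact that two independent polynomials have a nonzero Wronskian.
Since $e\ge18$,
\[
 \dim\cP_{e-13}(\R^2)=\tbinom{e-11}{2}\ge d-1,\qquad
 \dim\cP_{e-6}(\R^2)=\tbinom{e-4}{2}\ge2(d-1).
\]
By Lemma \ref{lem:curve}(ii), we can therefore choose the $t_i$ so that, after composition with $\nu$, the first space interpolates values at the $t_i$ and the second interpolates values and first derivatives.
Put $\omega(t)=\prod_i(t-t_i)$.

We first treat the centers of the discs.
Let $h_0$ be the real polynomial of degree less than $2g$ with $h_0(\tau)=-\omega(\tau)^{-2}$ on $\mathcal T$.
Put $h=h_0+K\Delta(t)(1+t^2)^{m}$, where $m=d/2$ for even $d$ and $m=0$ for odd $d$.
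For large $K$, $h$ is positive on $\R$, and $\omega^2h$ is an element of $W_e$ of degree exactly $de$.
Hence $\omega^2h=E\circ\nu$ for some $E\in\cP_e(\R^2)$.
This polynomial equals $-1$ on $Z$, and is positive on $\Gamma$, including the point at infinity, except for double zeros at the $t_i$.
Let
\[
 G_0=\prod_{j=1}^{e/2}(z-j)^2+\eps E(x,y)+\eps^2\prod_{j=1}^{7}(z-j)^2 .
\]
For small $\eps>0$, on each isolated line $G_0$ is negative at $z=1,\ldots,e/2$ and positive at the adjacent half-integers.
So $G_0$ satisfies (a).
On $\cC$ all three terms are nonnegative, and at $w=0$ the sum of the first two is positive.
The zeros of $G_0$ on $\cC$ are thus the points $(t_i,j)$, $j\le7$, and at each of them its Hessian in $(t,z)$ is positive definite.

Next, the values of $G$, $\partial_zG$ and $\partial_tG$ at these points are linearly independent functionals on $\cP_e(\R^3)$.
Indeed, sums of products $a(z)B(x,y)$ with $\deg a\le13$ and $\deg B\le e-13$ give arbitrary values of $G$ and $\partial_zG$.
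Products with $\deg a\le6$, $\deg B\le e-6$ and $B(\nu(t_i))=0$ for all $i$ then adjust $\partial_tG$ without changing those values.

These functionals depend continuously on the points.
For every $Y$ close enough to the centers, there is therefore $G$ close to $G_0$ with $G=\partial_zG=\partial_tG=0$ on $Y$.
Property (a) persists.
On fixed small neighborhoods of the centers, $G$ remains strictly convex in $(t,z)$, and on the rest of $\cC$ it remains positive by compactness.
This proves (b).
\end{proof}

\subsection{A finite set that determines the curve}

For a finite set $S$, let $I(S)$ be the space of polynomials in $\cP_d$ vanishing on $S$.
Let $\Gamma_0$ be the copy of $\Gamma$ in the plane $z=0$.

\begin{lem}
\label{lem:space}
There are $Q_2\in\cP_d(\R^3)$ and a finite set $S\subset\R^3$ with the following properties.

(i) If $d$ is even, the real zero set of $Q_1,Q_2$ is $S$, and $I(S)=\mathrm{span}(Q_1,Q_2)$.

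(ii) If $d$ is odd, the real zero set of $Q_1,Q_2$ is the disjoint union of $S$ and $\Gamma_0$, and $\dd Q_1,\dd Q_2$ are independent on $\Gamma_0$.
Moreover, $I(S)=\mathrm{span}(Q_1,Q_2,Q_3)$, where $Q_3$ has exactly one zero $y_*$ on $\Gamma_0$.
This zero is simple and lies in $\R^3$.
\end{lem}

\begin{proof}
For a set $Y$ to be chosen below, take $G$ from Lemma \ref{lem:touch}, and put $Q_2=z^{\bar d}G$.
Let $S$ consist of $Y$ and the $d$ zeros of $Q_2$ on each isolated line.
The description of the real zero set follows from (a) and (b).
The independence of the differentials holds because $G>0$ on $\Gamma_0$.

Let $F\in I(S)$.
The coefficient of $z^d$ in $F$ is a constant, so $F-cQ_2$ has degree less than $d$ in $z$ for some $c\in\R$.
It has $d$ zeros on each isolated line, and hence vanishes on these lines.
By (\ref{adjoint}), we obtain
\begin{equation}
\label{quotient}
 I(S)/\mathrm{span}(Q_1,Q_2)\cong\{A\in\cA\mid A=0\mbox{ on }Y\}.
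\end{equation}

Suppose that $d$ is even.
A nonzero polynomial does not vanish on a whole disc.
We can thus choose the points of $Y$ successively, each lowering the dimension of the right-hand side of (\ref{quotient}) until it is zero.
There are enough points, since $7(d-1)\ge6d-3$.

Suppose that $d$ is odd.
Take $t_*$ outside the closed projections of the discs to the $t$-axis, and put
\[
 A_0(t,z)=(t-t_*)(1+t^2)^{(d-1)/2}\bigl\{\omega(t)^2+\kappa(1-2z)\bigr\}\in\cA .
\]
For small $\kappa>0$, this polynomial takes both signs in every disc.
Also, $A_0(t,0)$ has degree exactly $3d-2$ and a single real zero, which is simple.
These properties are open in $\cA$.
We may therefore replace $A_0$ by a nearby $A=q_0+zq_1+z^2q_2$ whose coefficients have maximal degrees and no common factor, and whose discriminant $q_1^2-4q_0q_2$ has simple roots.

Then $A$ is irreducible, and its only multiples in $\cA$ are its constant multiples.
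It has infinitely many zeros in each disc, and only finitely many in common with any element of $\cA\setminus\R A$.
So we can choose the points of $Y$ successively on the curve $A=0$ until the right-hand side of (\ref{quotient}) is $\R A$.
Let $Q_3$ correspond to $A$ under (\ref{adjoint}).
On $\Gamma_0$ it equals $\Delta q_0$, which has degree $d^2$ and one simple real zero.
\end{proof}

\subsection{The infimum}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By (\ref{parity}), it suffices to show that $V^*\le\bar d$.
Use coordinates $(x,y,z,u_1,\ldots,u_{p-3})$, and let $T_d$ be the Chebyshev polynomial.
For even $d$ put $H=0$.
For odd $d$ put
\[
 H=1+\kappa^2-\kappa\,\|(x,y,z)-y_*\|^2,
\]
with $\kappa>0$ so small that $|H|<1$ on $S$.
Define
\[
 R_i=T_d(u_i)-H(x,y,z),\qquad i=1,\ldots,p-3.
\]
Let $U$ be the span of the $p-1$ polynomials $Q_1,Q_2,R_1,\ldots,R_{p-3}$, and let $C$ be its real zero set.
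At $w=0$, the equations $R_i=0$ give $u_i=0$.
Hence $C$ projects with finite fibers to the real zero set of $Q_1,Q_2$ in $\RP^3$.
Over each point of $S$, the fiber is a product grid with $d$ values in each coordinate $u_i$.
Let $\widetilde S$ be the union of these grids. Its points are isolated in $C$.

We claim that $I(\widetilde S)$ is spanned by $I(S)$ and the $R_i$.
Given $F\in I(\widetilde S)$, subtract constant multiples of the $R_i$ to remove the monomials $u_i^d$.
The remainder has degree less than $d$ in each $u_i$, so its coefficient of each monomial $u^\beta$ vanishes on $S$.
For $\beta\ne0$ this coefficient has degree less than $d$.
If it were nonzero, its products with $1,x,y,z$ would give $\dim I(S)\ge4$, contrary to Lemma \ref{lem:space}.
This proves the claim.

Let $\rho$ be the counting measure on $\widetilde S$.
If $d$ is even, then its null space is $U$, and $C=\widetilde S$ is finite.
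Almost surely $P_\rho$ has no zero on $C$, and Lemma \ref{lem:limit} gives $V^*=0$.

If $d$ is odd, then $C=\widetilde S\cup C_0$, where $C_0$ is the compact part lying over $\Gamma_0$.
On $C_0$, the differentials of the $p-1$ equations can be dependent only at infinity or where some $T_d'(u_i)=0$.
The latter requires $H=\pm1$, so there are finitely many such points.
Since $H(y_*)>1$ and $d$ is odd, the equation $T_d(u)=H(y_*)$ has exactly one real root, and it is simple.
Consequently $Q_3$ has exactly one zero on $C_0$, and it is a nondegenerate solution of the $p$ equations.

Choose $a\in C_0\cap\R^p$ with $Q_3(a)\ne0$, and scale $Q_3$ so that $Q_3(a)=1$.
The design $\rho'=\rho+\eta^2\delta_a$ has null space $U$.
As in (\ref{split}),
\[
 P_{\rho'}=\eta^{-1}\xi_1Q_3+P',
\]
where $P'$ does not depend on $\eta$.
Almost surely this polynomial has no zero on $\widetilde S$, where it equals $P'$, and for all small $\eta$ it has exactly one zero on $C_0$.
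By bounded convergence, its expected number of zeros on $C$ tends to $1$ as $\eta\to0$.
Lemma \ref{lem:limit} gives $V^*\le1$.
\end{proof}

\section{The threshold at a fixed level}
\label{sec:exact}

The TV criterion describes the limit $\alpha\to0$ for a fixed design.
We now fix $\alpha\in(0,1)$ and consider $c_\alpha^*=\inf_\rho c_\alpha(\rho)$ itself.
The case $p=1$ is included.

\begin{thm}
\label{thm:exact}
Let $p\ge1$ and $d\ge2$.

(i) $(c_\alpha^*)^2$ lies between the upper $\alpha$ quantiles of
\[
 \max_{1\le j\le N}\xi_j^2\qquad\mbox{and}\qquad \sum_{j=1}^p\xi_j^2+\max_{p<j\le N}\xi_j^2 .
\]
Hence, for fixed $p$ and $\alpha$, $(c_\alpha^*)^2=2\log N-\log\log N+O(1)$ as $d\to\infty$.

(ii) For fixed $p$ and $\alpha$, $c_\alpha(\rho_0)^2-(c_\alpha^*)^2\to\infty$ as $d\to\infty$.
\end{thm}

The lower bound in (i) is an inequality of \citet{SS95}; we recall its proof.
Part (ii) is proved in Appendix \ref{app:uniform}.

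\begin{proof}[Proof of (i)]
For a finitely supported design, orthonormality gives $\sum_i\lambda_iv_iv_i^\top=I_N$, where $v_i=\psi_\rho(x_i)$, $\lambda_i>0$ and $\sum_i\lambda_i=N$.
The geometric Brascamp--Lieb inequality \citep{Ball89} states that
\[
 \int_{\R^N}\prod_ih(v_i^\top s)^{\lambda_i}\,\dd s\le\Bigl(\int_\R h\Bigr)^N\qquad(h\ge0).
\]
Taking $h$ to be the standard normal density restricted to $[-c,c]$ yields $\Pr(\Lambda_\rho\le c^2)\le\Pr(|\xi_1|\le c)^N$.

For the upper bound, let $U$ be spanned by $T_d(x_1),\ldots,T_d(x_p)$.
Its zero set $S$ is a grid of $d^p$ points, and $I(S)=U$ by the argument used for $\widetilde S$.
Choose $s_1,\ldots,s_{N-p}\in S$ with independent evaluations, and put $\rho=\sum_j\eta^{2j}\delta_{s_j}$.
Its null space is $U$.
Consider $\rho_\eps$ in (\ref{split}).
Outside any neighborhood of $S$, the first term of (\ref{split}) dominates uniformly as $\eps\to0$.
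Near $S$ we apply the Cauchy--Schwarz inequality to the two terms.
This gives
\[
 \limsup_{\eps\to0}\Lambda_{\rho_\eps}\le\sum_{j=1}^p\xi_j^2+\max_{s\in S}\frac{P_\rho(s)^2}{\Var\, P_\rho(s)}.
\]
Here $P_\rho=\sum_j\eta^{-j}\xi_{p+j}L_j$, where the $L_j$ are Lagrange polynomials for the $s_j$.
As $\eta\to0$, the ratio at $s$ tends to $\xi_{p+j}^2$, where $j$ is the largest index with $L_j(s)\ne0$.
This proves the upper bound.
Both variables in (i) equal $2\log N-\log\log N$ up to a term bounded in probability, which gives the last assertion.
\end{proof}

\section{Summary and remaining problems}
\label{sec:summary}

For $p\ge3$ and $d\ge18$, the infimum of the TV criterion is the lower bound forced by parity, and it is not attained.
For $p=2$ the infimum stays above that bound, but is at most of order $d$, against order $d^2$ for the D-optimal design.
In these models, apart from $p=2$ with $d\le3$, no design is both TV-optimal and D-optimal.
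At a fixed confidence level and large degree, the D-optimal design does not minimize the threshold even for $p=1$.

\subsubsection*{The bivariate infimum}

Our lower bound for $p=2$ comes from compactness, and gives no rate.
We do not know whether $V^*(2,d)$ has order $d$, or whether $\sqrt{d(3d-2)}$ is its exact value for large $d$.
The cases $(p,d)=(2,2)$ and $(2,3)$, where this bound exceeds $V(\rho_0)$, are also undecided.

\subsubsection*{Small degrees}

The condition $d\ge18$ comes from the interpolation in Lemma \ref{lem:touch}, and has not been optimized.
It would be interesting to find all pairs $(p,d)$ with $V^*=\bar d$, and in particular to decide whether $V^*(p,2)=0$ for large $p$.

\subsubsection*{Constrained criteria}

The designs constructed here are nearly singular, so their small thresholds are paid for by large variances.
They show that the threshold should not be optimized separately from the variance.
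The minimization of $V$ under a lower bound on D-efficiency remains open.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma \ref{lem:path}}
\label{app:path}

\begin{proof}
Call $b$ \emph{regular} if every zero of $b^\top k(t)$ is a point of $(0,1)$ at which $k$ is differentiable and $b^\top k'(t)\ne0$.
A regular $b$ has finitely many zeros, and each is a sign change.
A locally Lipschitz function of one variable takes almost every value only at points where it has a nonzero derivative.
Apply this to the ratios $b^\top k/k_j$ on intervals where a coordinate $k_j$ is nonzero.
By Fubini's theorem, almost every $b$ is regular.

Choose a regular $b$ that maximizes the dimension of
\[
 L=\mathrm{span}\{k(t)\mid b^\top k(t)=0\}\subset b^\perp .
\]
It suffices to show that $L=b^\perp$.
Otherwise, take $h\perp L$ not parallel to $b$.
The ratio $h^\top k/b^\top k$ is locally Lipschitz away from the zeros of the denominator.
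It extends continuously across them, with the values $h^\top k'/b^\top k'$.
It is not constant, because $k$ spans $\R^N$, so its range is a nondegenerate interval.
For almost every $s$ in this interval, $h-sb$ is regular.
Its zeros include all those of $b$, and also a point $t$ with $k(t)\notin b^\perp$.
This contradicts maximality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}(ii)}
\label{app:uniform}

\begin{proof}
Fix $K\in\R$, and put $u^2=2\log N-\log\log N+K$.
By (i), it suffices to show that $\Pr(\Lambda_{\rho_0}\le u^2)\to0$.

For $\eta>0$, take a maximal $\eta/d$-separated subset of $\RP^p$.
Since $N\asymp d^p$, its size $m$ satisfies $c\eta^{-p}N\le m\le C_\eta N$, where $c>0$ depends only on $p$.
The correlation (\ref{gegenb}) satisfies $|r(\theta)|\le C(d\theta)^{-\mu}$ for $0<\theta\le\pi/2$.
Also, $r(s/d)$ converges locally uniformly to a normalized Bessel function, whose modulus is less than one for $s>0$ \citep[Sections 7.33 and 8.1]{Szego75}.
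So, for large $d$, the correlations between the chosen points satisfy $|r_{ij}|\le r_\eta<1$.

The two-sided normal comparison lemma \citep[Section 11.1]{LLR83} then gives
\[
 \Pr(\Lambda_{\rho_0}\le u^2)\le\Pr(|\xi_1|\le u)^m+C_\eta\sum_{i<j}|r_{ij}|\exp\Bigl(-\frac{u^2}{1+|r_{ij}|}\Bigr).
\]
Choose $\beta>0$ with $1+\beta<2/(1+r_\eta)$.
There are $O(N^{1+\beta})$ pairs at distance at most $d^{\beta-1}$, and they contribute
\[
 O\bigl(N^{1+\beta}(N^{-2}\log N)^{1/(1+r_\eta)}\bigr)=o(1).
\]
The other pairs have $|r_{ij}|=O(d^{-\beta\mu})$, and contribute $O(d^{-\beta\mu}\log N)=o(1)$.
Finally, $N\Pr(|\xi_1|>u)\to e^{-K/2}/\sqrt\pi$.
Hence the upper limit of $\Pr(\Lambda_{\rho_0}\le u^2)$ is at most $\exp(-c\eta^{-p}e^{-K/2}/\sqrt\pi)$.
Let $\eta\to0$.
\end{proof}

\end{document}
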